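# An Exact Drag Law for Superflow Past a Pitot Tube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gross–Pitaevskii simulations indicate that the drag coefficient of an obstacle is a universal function of the superfluid Reynolds number. Whether it stays away from zero as that number diverges has remained open. We settle this question for a thin-walled tube facing an unbounded two-dimensional stream: at every subsonic Mach number and for every initial state, the coefficient has a positive lower bound independent of the healing length. We then derive the drag law itself, with an explicit error bound and no fitted parameter. It accounts for the empirical normalization by a difference of squared velocities. If vortices avoid the stagnation line and energy does not pile up at the lips, the low-Mach plateau is exactly one. A similar law holds for a bounded obstacle and allows the drag to be read from density images.

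---

The drag on a bluff body is the most familiar test of dynamical similarity. Scaled by the dynamic pressure and the frontal size, it depends only on the Reynolds number, and it levels off when that number is large [1]. The plateau means that energy is lost at a rate independent of the viscosity that causes the loss. This dissipation anomaly is well established empirically, but can rarely be derived from the equations of motion.

A superfluid has no viscosity, and drag sets in at a critical velocity $u_c$, where the obstacle begins to shed quantized vortices [2,3]. Reeves *et al.* [4] found that shedding from an obstacle of width $D$ is organized by $\mathrm{Re}_S=(u-u_c)D/\kappa$, where we take $\kappa=\hbar/m$. Christenhusz *et al.* [5] extended this similarity to the drag force $F_d$. In their simulations of the Gross–Pitaevskii equation (GPE), the coefficient $C_{d_S}=2F_d/[\rho(u^2-u_c^2)D]$ collapsed onto one curve for each shape, with plateaus $a_0$ estimated from the last few data points. Kwon and Shin [6] found a collapse for penetrable obstacles, but their coefficient was still falling at the largest $\mathrm{Re}_S$, and they left open whether it vanishes in the limit. Drag-free stationary wakes have since been found somewhat above $u_c$ [7]. Analytical drag laws cover the ideal gas [3], weak supersonic impurities [8] and one-dimensional flow [9], but we know of none for a strong obstacle in an unbounded subsonic stream. Two questions therefore remain: i) does the drag coefficient survive as $\mathrm{Re}_S\to\infty$? and ii) can the form of the law and its plateau be derived?

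In this Letter we answer both questions for a Pitot tube, whose drag can be found without solving for the wake. The geometry is borrowed from the classical momentum analyses of Borda's mouthpiece [1] and of sharp-lipped inlets [10]. There the loss of suction at the lip is an assumption, whereas here it follows from the GPE. We first prove an unconditional lower bound on the drag. Next, we derive the drag law and its plateau. Finally, we treat a bounded obstacle and describe a measurement. Proofs are given in S1–S5 of the Supplemental Material.

We work in the frame of the obstacle, with $\hbar=m=1$ and with the ambient density, the sound speed $c$ and the healing length $\xi=\hbar/mc$ equal to one. The flow speed $u$ is then the Mach number $M$, and

$$
i\partial_t\psi=-\tfrac12\nabla^2\psi+(n-\mu)\psi,\qquad n=|\psi|^2,\qquad \mu=1+\tfrac12u^2 . \tag{1}
$$

The tube consists of two hard walls, $\psi=0$ on $\{x\ge0,\ y=\pm D/2\}$, in an otherwise unbounded plane. Throughout, $0<u\le1$ and $D\ge7$.

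The undisturbed state $\psi_0$ is $e^{iux}$ ahead of the tube and $e^{iux}\tanh(|y|-D/2)$ beside it. Inside, the fluid is at rest in the transverse ground state $f(y)$ at the stagnation chemical potential $\mu$, as it would be if the tube were closed far downstream. Its line density and thrust are

$$
N(\mu)=\int f^2\,dy,\qquad \Pi(\mu)=\tfrac12\int f^4\,dy . \tag{2}
$$

The initial state may differ from $\psi_0$ by any localized disturbance, however large (S1).

Writing $\psi=\psi_0\phi$ in each of the three regions, the excitation energy is

$$
E=\tfrac12\int\Big[|\psi_0|^2|\nabla\phi|^2+(n-|\psi_0|^2)^2\Big]d^2\mathbf r . \tag{3}
$$

For a bounded obstacle, the Ehrenfest force used in Ref. [5] equals $\dot E/u$. We accordingly define $F_d=\limsup_{t\to\infty}E(t)/ut$.

We begin with an exact balance (S2). Let $\mathcal P$ and $\mathcal N$ be the momentum and particle number gained by the fluid inside the tube. Then

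$$
E(t)-E(0)=u\Big[F_0\,t+\int_0^tG\,dt'+\mathcal P-u\mathcal N\Big],\qquad G\ge0, \tag{4}
$$

where $G$ is the force on the two lips and

$$
F_0=\Pi(\mu)-\frac D2-\frac43=\tfrac12\bar N\,(u^2-u_*^2). \tag{5}
$$

Here $u_*$ is the speed at which $F_0$ vanishes, and $\bar N$ is the mean of $N$ between the chemical potentials $1+u_*^2/2$ and $\mu$. The second equality is exact, because $d\Pi/d\mu=N$. In physical units,

$$
u_*^2=\frac{16}{3}\frac{\xi}{D}\,c^2\,\big[1+O(\xi/D)\big],\qquad
\frac{\bar N}{D}=1+\frac{M^2}{4}+O(\xi/D). \tag{6}
$$

The sign of $G$ is the essential point. In potential flow, suction on the lips cancels the stagnation pressure in the tube. A hard wall in the GPE can only push, so the only pull available is the tension of the healing layers, which is bounded. The excess $F_0$ remains. This balance resembles Griffith's criterion for a crack [11], and the scaling of $u_*$ agrees with that of the critical velocity of thin plates [12,13]. From here on we use $u_*$ in place of $u_c$ in $C_{d_S}$ and $\mathrm{Re}_S$. The distinction disappears as $\mathrm{Re}_S\to\infty$ at fixed $M$.

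The last two terms of Eq. (4) can offset $F_0$ only by sending a wave down the tube, and that wave itself costs energy. This gives our first result (S3). *For $u>u_*$, every solution satisfies*

$$
F_d\ge\frac{F_0^2}{\gamma uD+2F_0}
\qquad\text{and}\qquad
F_d\ge u^2N-\tfrac12(1+u^4)D-\tfrac43, \tag{7}
$$

*where $\gamma(u)<3$ is given in Eq. (S10).* Hence $u_c\le u_*$, and at fixed Mach number

$$
\liminf_{\mathrm{Re}_S\to\infty}C_{d_S}\ \ge\ \max\Big(\frac M8,\ 2-\frac1{M^2}\Big)>0 . \tag{8}
$$

The long-time limit is taken first, and nothing is assumed about the wake or about the existence of a steady state. Equation (8) is a dissipation anomaly for the GPE in an unconfined stream, at any nonzero subsonic Mach number. Table I lists the sharper values given by Eq. (7).

| $M$ | 0.3 | 0.5 | 0.7 | 0.9 | 1.0 |
|---|---|---|---|---|---|
| Lower bound on $C_{d_S}$, Eq. (7) | 0.09 | 0.21 | 0.31 | 0.76 | 1.00 |
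| Leading term $\bar N/D$, Eq. (10) | 1.02 | 1.06 | 1.12 | 1.20 | 1.25 |

TABLE I. The closed-form expressions evaluated at $\mathrm{Re}_S\to\infty$. The lower bound holds for every initial state.

Next we determine the drag. Let $\Delta\theta(t)$ be the phase difference between the far end of the tube and its mouth, averaged over the cross section and regularized in vortex cores (S4). We call a flow steady if the finite limits

$$
F_d=\lim\frac{E}{ut},\qquad \bar G=\lim\frac1t\int_0^tG\,dt',\qquad \nu=-\lim\frac{\Delta\theta}{2\pi t}
$$

exist. The phase is fixed both far upstream and at the far end of the tube. As long as the phase drop ahead of the mouth stays bounded, $\nu$ is therefore the net rate at which vortices cross the stagnation line [14]. Our second result is that *every steady flow obeys*

$$
F_d=\tfrac12\bar N(u^2-u_*^2)+\bar G-2\pi\Big(1-\frac{u}{\sqrt\mu}\Big)N\nu+R,
\qquad |R|\le6W+2u\sqrt W, \tag{9}
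$$

*where $W\le uF_d$ is the power radiated down the tube.* In particular $|R|\le7MF_d+M^2$, uniformly in $D$.

A Pitot tube that registers the stagnation pressure has $\nu=0$. Equation (9) then reads

$$
C_{d_S}=\frac{\bar N}{D}+\frac{2(\bar G+R)}{(u+u_*)\,\mathrm{Re}_S}. \tag{10}
$$

The normalization by a difference of squared velocities, introduced empirically in Ref. [5], is thus the exact form of the leading term. Since $\bar G\ge0$,

$$
C_{d_S}\ge\frac{\bar N/D-2M/\mathrm{Re}_S}{1+7M}
$$

at every Reynolds number.

The lip force is bounded by the local energy. If $e_{\rm lip}$ is the time average of $\int(1+|\nabla\psi|^2+n^2)$ within one healing length of the lips, then $\bar G\le Ce_{\rm lip}$ with an absolute constant $C$ (S4). Now consider any family of steady flows with $M\to0$ and $u/u_*\to\infty$, and suppose that

- (a) vortices rarely cross the stagnation line, $\nu=o(u^2)$;
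- (b) energy does not pile up at the lips, $e_{\rm lip}=o(u^2D)$.

Because $u^2D\to\infty$, condition (b) holds whenever the mean energy density at the lips stays bounded. Equation (9) gives

$$
a_0=\lim C_{d_S}=1 . \tag{11}
$$

This value is independent of the initial state and of how the vortices behave in the wake. It is also unchanged if the walls have a fixed thickness $d$ and rounded lips, in which case $u_*^2\simeq(16/3+2d)/D$ (S2). At finite Mach number, if $W/u^2D$ is also negligible, the plateau is $1+M^2/4$. Similarity in $\mathrm{Re}_S$ alone then holds only up to this correction.

Finally, we turn to a bounded obstacle: a flat plate of width $D$ with a thin streamwise fin through each edge. The fins form a front cup and a rear cup, $j=\mathrm f,\mathrm r$. Suppose that the flow is statistically steady and that each cup contains a slab, one healing length long, that vortex cores do not enter. Let the phase there advance at the mean rate $2\pi\nu_j$, and put $\mu_j=\mu-2\pi\nu_j$. In S5 we state these hypotheses precisely and show that

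$$
F_d=\Pi(\mu_{\rm f})-\Pi(\mu_{\rm r})+\bar G_{\rm f}-\bar G_{\rm r}+R',\qquad |R'|\le C(\bar{\mathcal E}_{\rm f}+\bar{\mathcal E}_{\rm r}), \tag{12}
$$

where $\bar{\mathcal E}_j$ is the mean excitation energy in slab $j$. For $\nu_{\rm f}=0$, the force on the front half exceeds the static load $D/2+4/3$ by $F_0+\bar G_{\rm f}+O(\bar{\mathcal E}_{\rm f})$. The law derived for the tube is therefore also the forebody drag of this obstacle.

Equation (12) suggests a simple measurement. When the cups are wide and quiet and the lip forces are small, it reduces to $F_d\simeq\frac12D(n_{\rm f}^2-n_{\rm r}^2)$, where $n_j$ is the density on the axis of each cup. Density asymmetries have been used to detect drag before [15]. Here they give its absolute value, without the velocity field required by the control-volume method of Ref. [5]. At low Mach number the same force is $2\pi\kappa\rho D(\nu_{\rm r}-\nu_{\rm f})$. This is a Josephson–Anderson relation [14,16], which could be checked by counting the vortices shed from one side.

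In conclusion, we have proved that the drag coefficient of a tube in an unbounded superflow does not vanish at infinite superfluid Reynolds number, and we have derived its drag law from the GPE. The lower bound (7) is unconditional, and the law (9) assumes only that time averages exist. The exact plateau (11) also requires conditions (a) and (b), which can be checked in a simulation but which we have not derived. We have not shown that $u_c=u_*$, and our argument does not give the plateaus of the disc or the Gaussian obstacle. The tube supplies a parameter-free benchmark for the simulations from which those plateaus are extrapolated.

*Data availability*—This work is analytical. No simulations were performed and no data were generated.

---

## Supplemental Material

### S1. Setting and transverse profile

Let $\psi_*$ be a smooth function that vanishes on the walls and near the lips, equals $\psi_0$ for $|x|>1$, and approaches $e^{iux}$ exponentially, with its derivatives, as $|y|\to\infty$. We consider all solutions for which $w=\psi-\psi_*$ is continuous in time in the domain of the Dirichlet Laplacian and continuously differentiable in $L^2$. Such solutions exist globally by the standard two-dimensional argument [17], and they have finite $E$.

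The profile $f>0$ minimizes $I=\frac12\int[f'^2+(\mu-f^2)^2]dy$ with $f(\pm D/2)=0$. Hence

$$
f''=-2(\mu-f^2)f,\qquad f'^2=(\mu-f^2)^2-\epsilon^2,\qquad \epsilon=\mu-f(0)^2\geq 0 .
$$

Multiplying the first equation by $f$ and integrating gives $I=\frac12\mu^2D-\Pi$. Since $dI/d\mu=\mu D-N$, we obtain $d\Pi/d\mu=N$. A trial function built from two tanh profiles gives

$$
I\le\tfrac43\mu^{3/2}. \tag{S1}
$$

The minimizer is a Jacobi sn function. Up to terms exponentially small in $D$,

$$
\Pi=\tfrac12\mu^2D-\tfrac43\mu^{3/2},\qquad N=\mu D-2\sqrt\mu,
$$

which gives Eq. (6). As $f$ is the ground state of $-\frac12\partial_y^2+f^2$ with eigenvalue $\mu$, we also have $\epsilon\le\pi^2/2D^2$. Thus $\epsilon\le\mu/2$ whenever $\mu\ge1/4$ and $D\ge7$.

Inside the tube, put $\delta n=n-f^2$ and define the cross-sectional integrals

$$
\eta=\int\delta n\,dy,\quad J=\int\mathrm{Im}(\psi^*\psi_x)\,dy,\quad K=\int|\psi_x|^2dy,\quad Q=\int\delta n^2\,dy,
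$$

$$
S=K+\tfrac12Q+\int f^2\delta n\,dy,\qquad \mathcal E=\tfrac12\Big(K+Q+\int f^2|\phi_y|^2dy\Big).
$$

The part of $E$ inside the tube is $E_{\rm in}=\int_0^\infty\mathcal E\,dx\le E$, and $W=\limsup E_{\rm in}/t$. The Cauchy–Schwarz inequality gives

$$
|\eta|\le\sqrt{DQ},\qquad |J|\le\sqrt{NK}+\sqrt{|\eta|K}. \tag{S2}
$$

We also need a weighted Poincaré inequality. For $g=|\phi|-1$, integrate $\partial_y(f^3f'g^2)$ across the tube. Using $f^3f''\ge-2\mu f^4$ and $2|f^3f'gg_y|\le f^2f'^2g^2+\mu f^2g_y^2$, we find

$$
\int f^2f'^2g^2\le\mu\int f^4g^2+\frac\mu2\int f^2g_y^2 .
$$

Moreover $f'^2\ge\frac34\mu^2-2\mu f^2$, $f^4g^2\le\delta n^2$ and $|g_y|\le|\phi_y|$. Therefore

$$
\int f^2(|\phi|-1)^2dy\le\frac4\mu\,(2\mathcal E-K). \tag{S3}
$$

### S2. Energy balance

Away from the lips, Eq. (1) conserves three densities:

- the particle density $n$, with flux $\mathbf j=\mathrm{Im}(\psi^*\nabla\psi)$;
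- the energy $e=\frac12|\nabla\psi|^2+\frac12(n-\mu)^2$, with flux $\mathbf q=-\mathrm{Re}(\psi_t^*\nabla\psi)$;
- the momentum $j_x$, with flux $T_k=\mathrm{Re}(\psi_x^*\partial_k\psi)+\delta_{xk}(\frac12n^2-\frac14\nabla^2n)$.

None of the fluxes crosses a wall, because $\psi=\psi_x=\psi_t=0$ there. The momentum flux through a section of the tube is $\Pi+S-\frac14\eta_{xx}$, so for $x>0$

$$
\eta_t+J_x=0,\qquad J_t+\big(S-\tfrac14\eta_{xx}\big)_x=0 . \tag{S4}
$$

Near a lip, a Dirichlet function with $\nabla^2\psi\in L^2$ equals $Ar^{1/2}\sin(\alpha/2)$ plus an $H^2$ remainder, where $\alpha\in(0,2\pi)$ is the angle from the wall [18]. Only the singular part contributes to the flux through a shrinking circle. For that part,

$$
T_r=-\frac{|A|^2}{8r}\Big[2\sin^2\frac\alpha2+\cos\alpha\Big]=-\frac{|A|^2}{8r}.
$$

The lips therefore absorb momentum at the rate

$$
G=\frac\pi4\big(|A_+|^2+|A_-|^2\big)\ge0 .
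$$

This is the familiar path-independent integral at a crack tip [11]. The lips absorb no particles or energy, since those fluxes are $o(1/r)$.

Let $\chi=1$ outside the tube. Inside, let $\chi(x)$ be smooth, equal to one near the mouth, and rapidly decaying. Outside the tube,

$$
e-u(j_x-un)=\tfrac12|(\nabla-iu\hat{\mathbf x})\psi|^2+\tfrac12(n-1)^2+\text{const}.
$$

Integrating by parts in $y$ with the profile equations, as in Ref. [19], turns this expression, and $e$ inside the tube, into the integrand of Eq. (3) plus time-independent terms.

We now multiply the conservation law for $e-u\chi(j_x-un)$ by a cutoff $\zeta(x/\ell)\zeta(y/\ell)$, integrate, and let $\ell\to\infty$. The gradient of the cutoff is bounded in $L^2$, tends to zero uniformly, and is supported at distances of order $\ell$. All cutoff terms that contain $w$ therefore vanish.

For the undisturbed outer flow, $\mathbf q=0$ and $T_x-uj_x=\frac12n^2-\frac14n_{yy}$. The upstream integral of this flux exceeds the downstream one by

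$$
\frac D2+2\int_0^\infty\tfrac12(1-\tanh^4y)\,dy=\frac D2+\frac43 .
$$

Adding the lip term and the term containing $\chi'$ gives

$$
\frac d{dt}\Big[E-u\int\chi(J-u\eta)\,dx\Big]
=u\Big[F_0+G-\int\chi'\big(S-\tfrac14\eta_{xx}-uJ\big)dx\Big].
$$

This is Eq. (4), with

$$
\mathcal P=\Big[\int\chi J\,dx\Big]_0^t-\int_0^t\!\!\int\chi'\big(S-\tfrac14\eta_{xx}\big)dx\,dt',\qquad
\mathcal N=\Big[\int\chi\eta\,dx\Big]_0^t-\int_0^t\!\!\int\chi'J\,dx\,dt' . \tag{S5}
$$

By Eq. (S4), $\mathcal P$ and $\mathcal N$ do not depend on the choice of $\chi$.

Suppose instead that the walls have thickness $d$, with smooth lips that taper monotonically upstream. Then $G$ is the integral of the wall pressure $\frac12|\nabla\psi|^2$ over the frontal projection of the lips, and is again non-negative. The only other change is $D/2\to D/2+d$ in $F_0$.

### S3. Lower bounds on the drag

If $F_d=\infty$ there is nothing to prove, so we may assume $E=O(t)$. Define the time average

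$$
\langle X\rangle=s\int_0^\infty e^{-st}X(t)\,dt .
$$

As $s\to0$, $\limsup s\langle X\rangle\le\limsup X/t$, and $s\langle X\rangle\to\lim X/t$ when that limit exists. All $o(1)$ terms below refer to $s\to0$ for a fixed solution. Equation (4) becomes

$$
\frac su\langle E\rangle=F_0+\langle G\rangle+s\langle\mathcal P-u\mathcal N\rangle+o(1). \tag{S6}
$$

Fix $v>0$ and choose $\chi=e^{-s\beta(x)/v}$. Here $\beta$ is smooth, with $0\le\beta'\le1$, $\beta=0$ on $[0,1]$, and $\beta'=1$ for $x\ge2$. Then $-\chi'$ is a probability density bounded by $s/v$, and $\int\chi'^2dx\le s/2v$. It follows that

$$
\int(-\chi')\langle\mathcal E\rangle\,dx\le\frac Wv+o(1),\qquad
\int(-\chi')\langle\sqrt{\mathcal E}\rangle\,dx\le\sqrt{\frac W{2v}}+o(1). \tag{S7}
$$

Insert this $\chi$ into Eq. (S5) and use $s\chi=-v\chi'$ for $x\ge2$. For any constant $\lambda$,

$$
s\langle\mathcal P-\lambda\mathcal N\rangle=\int(-\chi')\,\big\langle S+(v-\lambda)J-\lambda v\eta\big\rangle\,dx+o(1). \tag{S8}
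$$

Three kinds of terms were dropped:

- The initial terms are $O(s^{1/2})$, since $J$ and $\eta$ lie in $L^1+L^2$.
- The term $\int\chi'''\langle\eta\rangle dx$ is $O(s^{1/2})$, since $\|\chi'''\|_2=O(s)$ and $\langle E\rangle=O(1/s)$.
- The mismatch on $x<2$ is at most a constant times $s\int_0^2\langle|J|+|\eta|\rangle dx$, which is $O(s^{1/4})$ by Eq. (S2).

For the first bound, take $v=1$ and $\lambda=u$. We use Eq. (S2), $N\le\mu D$, $|f^2-u|\le\max(u,\mu-u)$, and

$$
(1-u)\sqrt{|\eta|K}\le K+\tfrac14(1-u)^2|\eta| .
$$

These give

$$
S+(1-u)J-u\eta\ge-(1-u)\sqrt{\mu DK}-\Big[\max(u,\mu-u)+\tfrac14(1-u)^2\Big]\sqrt{DQ}\ge-\sqrt{2\gamma D\mathcal E}, \tag{S9}
$$

where

$$
\gamma=\mu(1-u)^2+\Big[\max(u,\mu-u)+\tfrac14(1-u)^2\Big]^2\le\frac{41}{16}. \tag{S10}
$$

Equations (S6)–(S9), together with $G\ge0$ and $W\le uF_d$, yield

$$
F_d\ge F_0-\sqrt{\gamma uDF_d}.
$$

If $F_d<F_0$, squaring gives $F_0^2\le(\gamma uD+2F_0)F_d$, which is the first inequality in Eq. (7). If $F_d\ge F_0$, that inequality is immediate.

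For the second bound, take $v=\lambda=u$ and complete the square:

$$
S-u^2\eta\ge-\tfrac12\int(f^2-u^2)^2dy=-\Pi+u^2N-\tfrac12u^4D .
$$

Inserting this into Eqs. (S8) and (S6) gives the second inequality in Eq. (7).

As $D\to\infty$, we have $F_0/D\to\frac12u^2(1+u^2/4)\geq\frac12u^2$ and $N/D\to\mu$. The two bounds then give $C_{d_S}\ge u/[2(3+u)]\ge u/8$ and $C_{d_S}\ge2-u^{-2}$, which is Eq. (8).

### S4. The drag law and the lip force

Inside the tube define

$$
\vartheta=\frac{\mathrm{Im}(\phi^*\phi_x)}{\max(|\phi|^2,1/4)},\qquad
\Delta\theta=\frac1N\int_0^\infty\!\!\int f^2\vartheta\,dy\,dx .
$$

Outside vortex cores, that is, where $|\phi|\ge1/2$, $\vartheta$ is the phase gradient. Treating $|\phi|\ge1/2$ and $|\phi|<1/2$ separately shows that

$$
|\vartheta-\mathrm{Im}(\phi^*\phi_x)|\le3|\phi_x|\,\big||\phi|-1\big| .
$$

With Eq. (S3) and $\mu\ge1$, this gives

$$
\Big|J-\int f^2\vartheta\,dy\Big|\le6\sqrt{K(2\mathcal E-K)}\le6\mathcal E . \tag{S11}
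$$

This estimate is a version of the known bound on the momentum of a vortex-free field by its energy [20].

The current $J$ is an integrable function plus the derivative of an $H^1$ function. Hence $\int_0^\infty J\,dx$ converges, and by Eq. (S11) so does $\Delta\theta$. Stretching $\chi$ to infinity in Eq. (S5) gives $\mathcal P=[\int_0^\infty J\,dx]_0^t$. Therefore

$$
\big|s\langle\mathcal P\rangle+2\pi N\nu\big|\le6W+o(1). \tag{S12}
$$

To control $\mathcal N$, take $v=\lambda=\sqrt\mu$ in Eq. (S8). The integrand is then $S-\mu\eta$. By Eq. (S1), $\int(\mu-f^2)^2dy\le\frac83\mu^{3/2}$, so

$$
|S-\mu\eta|\le2\mathcal E+\sqrt{\tfrac{16}3\mu^{3/2}\mathcal E}.
$$

Equation (S7) now gives

$$
\big|s\langle\mathcal P-\sqrt\mu\,\mathcal N\rangle\big|\le\frac{2W}{\sqrt\mu}+\sqrt{\tfrac83\mu W}+o(1). \tag{S13}
$$

Write

$$
\mathcal P-u\mathcal N=\Big(1-\frac u{\sqrt\mu}\Big)\mathcal P+\frac u{\sqrt\mu}\big(\mathcal P-\sqrt\mu\,\mathcal N\big),
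$$

insert Eqs. (S12) and (S13) into Eq. (S6), and let $s\to0$. The result is Eq. (9), with

$$
|R|\le6\Big(1-\frac u{\sqrt\mu}\Big)W+\frac{2u}\mu W+u\sqrt{\tfrac83W}\le6W+2u\sqrt W\le7W+u^2 .
$$

For the lip force, let $a$ be a smooth function that equals one near the lips and is supported within unit distance of them. Momentum conservation gives

$$
G=-\frac d{dt}\int aj_x+\int\Big[\partial_ka\,\mathrm{Re}(\psi_x^*\partial_k\psi)+\tfrac12a_xn^2-\tfrac14n\nabla^2a_x\Big].
$$

No wall terms arise, because $n$ and $\nabla n$ vanish on the walls. Since $|\int aj_x|=O(1+E^{3/4})=o(t)$, the first term has zero mean. The second is bounded by $C\int(1+|\nabla\psi|^2+n^2)$ over the support of $a$. Hence $\bar G\le Ce_{\rm lip}$.

Under conditions (a) and (b), Eq. (9) becomes $F_d[1+O(u)]=\frac12u^2D[1+o(1)]$, which proves Eq. (11).

### S5. A bounded obstacle

The obstacle is the plate $\{x=0,\ |y|\le D/2\}$ together with the fins $\{|x|\le L,\ y=\pm D/2\}$, where $L\geq3$. We assume that the time averages in Eq. (12) exist and that the momentum in each cup is $o(t)$. In cup $j$ we define $f$, $S$, $\eta$ and $\mathcal E$ as in S1, with $\mu$ replaced by $\mu_j$.

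Let $\varrho(x)\ge0$ be a fixed smooth bump of unit integral, supported in a slab of unit length inside the cup. Our hypotheses are:

- $\mu_j\ge1/4$;
- $|\psi|\ge f/2$ in the slab at all late times;
- the phase of $\psi$, averaged over the slab with weight $\varrho f^2$, equals $2\pi\nu_jt+o(t)$.

Momentum conservation between the slab and the plate shows that the mean force on that face of the plate is $\Pi(\mu_j)$ plus the time average of $\int\varrho(S-\frac14\eta_{xx})dx$.

In the slab write $\psi=f\phi\,e^{2\pi i\nu_jt}$, with $\phi=e^{\sigma+i\theta}$. The GPE gives

$$
\delta n=-\theta_t+\frac1{2f^2}\nabla\!\cdot(f^2\nabla\sigma)+\tfrac12\big(|\nabla\sigma|^2-|\nabla\theta|^2\big).
$$

We use this to eliminate the linear term $\int f^2\delta n\,dy$ from $S$:

$$
\begin{aligned}
\int\varrho\big(S-\tfrac14\eta_{xx}\big)dx={}&-\frac d{dt}\iint\varrho f^2\theta+\int\varrho\big(K+\tfrac12Q\big)dx\\
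&+\tfrac12\iint\varrho f^2\big(|\nabla\sigma|^2-|\nabla\theta|^2\big)-\tfrac14\iint\varrho''f^2\big(e^{2\sigma}-1-2\sigma\big).
\end{aligned}
$$

The first term has zero mean by hypothesis. For $|\phi|\ge1/2$,

$$
|\nabla\sigma|^2+|\nabla\theta|^2\le4|\nabla\phi|^2,\qquad 0\le e^{2\sigma}-1-2\sigma\le3(|\phi|-1)^2 .
$$

By Eq. (S3), the other three terms are therefore bounded by an absolute constant times $\int\mathcal E\,dx$ over the slab. The time average of this last integral is $\bar{\mathcal E}_j$.

The sides of the fins carry no streamwise force. By S2, the front lips contribute $\bar G_{\rm f}\ge0$, and by reflection the rear lips contribute $-\bar G_{\rm r}\le0$. Adding these to the forces on the two faces of the plate gives Eq. (12).
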